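# A short proof of the Iguchi–Koda theorem on twisted books and Goeritz groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glue two copies of the orientable $I$-bundle over a non-orientable surface $F$ by the $k$-th power of the Dehn twist about the binding. Iguchi and Koda proved that, for $|k|\ge5$, the resulting Heegaard splitting is not induced from an open book and has Goeritz group $\mathrm{MCG}(F)$. We give a short proof that uses only plane hyperbolic geometry and classical surface topology. It works for all $|k|\ge2$.

## 1. Introduction

Let $F$ be a compact connected non-orientable surface with one boundary component and $\chi(F)=1-g<0$. Let $\pi:H\to F$ be the orientable $I$-bundle, which is a handlebody of genus $g$. Regard $F\subset H$ as the zero section. The *binding* is the curve $b=\partial F$ on $\Sigma=\partial H$. Let $\tau$ be the left Dehn twist about $b$.

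A *curve* on $\Sigma$ is an essential simple closed curve, usually taken up to isotopy. One curve *misses* another if their geometric intersection number is zero, and *crosses* it otherwise. A *meridian* of a handlebody is a curve that bounds a disc in it.

Glue two copies of $H$ by $\tau^k$ to obtain a Heegaard splitting $M=H_1\cup_\Sigma H_2$. Thus $H_1=H$, and the meridians of $H_2$ are the images under $\tau^k$ of the meridians of $H$. As usual, we identify the Goeritz group $\mathcal G=\mathrm{MCG}_+(M,H_1)$ with the group of orientation-preserving mapping classes of $\Sigma$ that extend over both handlebodies. In $\mathrm{MCG}(F)$, maps and isotopies need not fix $\partial F$ pointwise.

**Theorem.** *Let $|k|\ge2$.*

1. *The splitting $M=H_1\cup_\Sigma H_2$ is not induced from an open book decomposition.*
2. *Its Goeritz group is isomorphic to $\mathrm{MCG}(F)$. In particular, it is infinite.*
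3. *Its Hempel distance is exactly $2$.*

### Previous results

Parts (1) and (2), for $|k|\ge5$, are the main theorem of Iguchi and Koda [IK, Theorem 5.1]. I know of no other proof. Part (3) is due to Casson–Gordon and Yoshizawa; see [Y, Theorems 1.1 and 1.3]. For splittings that are induced from open books, Sekino [S] computed the subgroup of the Goeritz group that preserves the binding.

The proof in [IK] uses seams and waves in a pants decomposition to obstruct a curve from being a binding. It produces the seams using Yoshizawa's theory of twisting numbers, efficient position and outer triangles. To compute the group it also uses Penner's construction of pseudo-Anosov maps, the Oertel–McCullough theorem on multitwists of handlebodies, and the uniqueness of the $I$-bundle structure with a given binding.

### What is new

The proof below uses none of those tools, and no lemma from [IK] or [Y]. It also lowers the threshold from $5$ to $2$.

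Call a curve a **midpoint** if it misses a meridian of $H_1$ and a meridian of $H_2$. The proof rests on one statement.

**Proposition.** *If $|k|\ge2$, every midpoint misses $b$.*

This comes down to the fact that a right-angled staircase in the hyperbolic plane cannot close up. It implies that $b$ is the only curve that misses all midpoints, so $\mathcal G$ must preserve $b$. We make no claim about $|k|=1$.

Several ideas are borrowed. The plan of proving that $b$ is invariant, and the homomorphism $\mathrm{MCG}(F)\to\mathcal G$, come from [IK]. Twisting about a curve that crosses every meridian goes back to Casson and Gordon. Our shears are a variant of Minsky's twisting numbers [M]. Midpoints are the curves in Thompson's disjoint curve property [T], and their presence in the pages of an open book is noted in [JR].

### Classical facts used

Besides geodesic representatives and the classification of surfaces, we use three facts about a compact connected surface with $\chi<0$.

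- **(F1)** Suppose finitely many curves are pairwise transverse and form no bigons. Then a curve that misses each of them can be isotoped off their union. (Apply the bigon criterion [FM, Proposition 1.7] and push across innermost bigons.)
- **(F2)** Homotopic homeomorphisms are isotopic (Baer, Epstein [E]). (The homotopy can always be taken to preserve the boundary, because boundary subgroups of $\pi_1$ are self-normalizing and pairwise non-conjugate.)
- **(F3)** A self-homotopy equivalence that restricts to a homeomorphism of the boundary is homotopic, rel boundary, to a homeomorphism (Nielsen; see [H, Theorem 13.1]).

Facts (F2) and (F3) do not require orientability.

## 2. Proof of the Proposition

Let $p:S\to F$ be the orientation double cover, with deck involution $\iota$. Then
$$H=(S\times[-1,1])/\big((s,t)\sim(\iota s,-t)\big).$$
We collapse each fibre over $\partial F$ to a point, which does not change the pair $(H,b)$ up to homeomorphism. Now cutting $\Sigma$ along $b$ gives $S$, and $\pi$ restricts there to $p$. Since $S$ is connected, $b$ is non-separating.

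Give $F$ a hyperbolic metric with geodesic boundary of length $1$. Pulling it back makes $\Sigma$ a hyperbolic surface in which $b$ is a geodesic of length $1$. In this section, all curves are geodesics.

### Staircases and shears

Let $z$ be a curve that crosses $b$. A lift $Z\subset\mathbb H^2$ of $z$ crosses a sequence $\dots,B_0,B_1,B_2,\dots$ of lifts of $b$. Join each $B_j$ to $B_{j+1}$ by their common perpendicular, and join consecutive perpendiculars along the $B_j$. We call the resulting path the *staircase* of $z$. It projects to a loop homotopic to $z$.

```
        B_0       B_1       B_2
         |         |         +----
         |         +---------+
         +---------+         |
     ----+         |         |
```

The **shear** at a crossing is the signed length of the segment on $B_j$. It is positive if the staircase turns left onto $B_j$, as in the picture. The sign does not depend on the direction of travel.

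To compare shears, fix one lift $B$ of $b$. Picture it vertically and parametrize it upward by arc length. Let $T$ be the deck transformation that translates $B$ by $+1$. Each crossing of $z$ with $b$ is represented by a lift $Z$ that crosses $B$, unique up to powers of $T$. The perpendiculars of its staircase to the left and right of $B$ meet $B$ at heights $u(Z)$ and $v(Z)$, which we call the *feet*. The shear is $v(Z)-u(Z)$.

**Lemma 1.**

*(a) Applying $\tau$ to a curve adds $1$ to each of its shears.*

*(b) Let $X$ and $Z$ be disjoint lifts of curves, with $X$ crossing $B$ below $Z$. Then $u(X)\le u(Z)$ and $v(X)\le v(Z)$.*

*Proof.* The lifts of $b$ cut $\mathbb H^2$ into convex regions. Consider the two regions adjacent to $B$.

(a) Some lift of $\tau$ preserves each boundary line of the left region and permutes the boundary lines of the right region as $T$ does. It changes the feet $(u,v)$ to $(u,v+1)$.

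(b) Work in either region. If $X$ and $Z$ leave it through the same line, their feet on that side agree. Otherwise, note that two disjoint arcs from $B$ to two other boundary lines start on $B$ in the order in which those lines occur around the region. This applies to the segments of $X$ and $Z$. It also applies to the two common perpendiculars, since distinct perpendiculars to $B$ are disjoint. So the two orders agree. ∎

**Lemma 2.** *Every meridian of $H$ crosses $b$, and has a shear $\le0$ and a shear $\ge0$.*

*Proof.* Let $x$ be a meridian. Then $\pi(x)$ is null-homotopic in $F$. Since $p$ is $\pi_1$-injective, $x$ cannot be isotoped into $S$. So $x$ crosses $b$.

Suppose its shears are all positive or all negative. Its staircase projects to a null-homotopic loop in $F$, which lifts to a **closed** path in the universal cover $\widetilde F\subset\mathbb H^2$. This path alternates between perpendiculars $a_j$ and segments of $\partial\widetilde F$ of positive length. Consecutive shears have the same sign, so the two segments adjacent to $a_j$ lie on opposite sides of $a_j$, as in the picture. (This holds in $S$, and $p$ is a local isometry.)

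Let $A_j$ be the complete geodesic containing $a_j$. Those two segments are common perpendiculars from $A_j$ to $A_{j-1}$ and to $A_{j+1}$. Hence $A_{j-1}$ and $A_{j+1}$ are disjoint from $A_j$ and lie on opposite sides of it.

Let $U_j$ be the half-plane bounded by $A_j$ that contains $A_{j+1}$. Then $U_j\supsetneq U_{j+1}$ for every $j$. But the path is closed, so the sequence $(U_j)$ is periodic. This is a contradiction. ∎

**Lemma 3.** *Suppose $z$ crosses $b$ and misses a meridian of $H$. Then all shears of $z$ lie in $[-1,1]$. They are not all equal to $1$, and not all equal to $-1$.*

*Proof.* By Lemma 2, the meridian has a lift $X$ with $v(X)\le u(X)$. Each crossing of $z$ with $b$ is represented by a lift $Z$ that equals $X$ or lies between $X$ and $TX$. By Lemma 1(b),
$$u(Z)\ge u(X),\qquad v(Z)\le v(X)+1\le u(X)+1 .$$
So the shear is at most $1$, with equality only if $u(Z)=u(X)$ and $v(Z)=u(X)+1$.

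If equality held at every crossing, all feet of $z$ would project to a single point of $b$. A perpendicular of its staircase would then project to a geodesic arc in $F$ that leaves $\partial F$ and returns to it at the same point, perpendicularly at both ends. A geodesic is determined by its initial vector, so this arc would equal its own reverse. Its velocity would then vanish halfway along, which is impossible.

The statements about $-1$ follow symmetrically from a lift $X$ with $v(X)\ge u(X)$. ∎

*Proof of the Proposition.* Suppose a midpoint $z$ crosses $b$. Lemma 3 applies to both $z$ and $\tau^{-k}(z)$. By Lemma 1(a), every shear $t$ of $z$ satisfies
$$|t|\le1\quad\text{and}\quad|t-k|\le1 .$$
This is impossible if $|k|\ge3$. If $k=\pm2$, it forces every shear of $z$ to equal $k/2$, which Lemma 3 also forbids. ∎

## 3. Proof of the Theorem

### Part (1)

Suppose the splitting is induced from an open book with binding $c$. Then $c$ cuts $\Sigma$ into two connected pages of Euler characteristic $1-g<0$, and each $H_i$ is a product between them. So an essential arc in a page extends, through the other page, to a meridian of $H_1$ and to a meridian of $H_2$.

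We claim that *every non-separating curve $z$ of $\Sigma$ that lies in a page is a midpoint.* The page is not an annulus and $z$ does not separate $\Sigma$, so the page has a boundary component that is not parallel to $z$. Banding a parallel copy of $z$ to that component gives an essential arc disjoint from $z$. This proves the claim.

If $c$ is connected, these midpoints generate $H_1(\Sigma;\mathbb Z)$. By the Proposition, $b$ misses them all, so $b$ is null-homologous. But $b$ is non-separating.

If $c$ is disconnected, its components are non-separating, so they are midpoints. By the Proposition, $b$ can be isotoped into a page. Then $b$ is itself a midpoint, contrary to Lemma 2. ∎

### Recovering the binding, and part (3)

**Lemma 4.** *Midpoints exist, and a curve that misses all of them is isotopic to $b$.*

*Proof.* Plumb a Möbius band and $g-1$ annuli in a row, so that their cores $\gamma_1,\dots,\gamma_g$ form a chain: consecutive cores cross once, and the others are disjoint. The resulting surface is non-orientable and has $\chi=1-g$. Its mod $2$ intersection matrix is tridiagonal, with diagonal $(1,0,\dots,0)$ and adjacent entries $1$. This matrix is invertible, so the boundary is connected. We may therefore identify the surface with $F$.

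Let $\Gamma=p^{-1}(\gamma_1\cup\dots\cup\gamma_g)\subset\Sigma$. Since $g\ge2$, each $\gamma_i$ is disjoint from an essential arc $\alpha$, namely an arc across another band. A component of $p^{-1}(\gamma_i)$ is disjoint from $b$ and from the meridian $x=\partial(\pi^{-1}(\alpha))$. It therefore misses $\tau^k(x)$ as well. So $\Gamma$ is a union of midpoints.

The complement of the chain in $F$ is a collar of $\partial F$. Hence $\Sigma\setminus\Gamma$ is a single open annulus with core $b$. In particular, the curves of $\Gamma$ form no bigons, since a bigon would contain this essential annulus. By (F1), a curve that misses all midpoints can be isotoped into the annulus, and so is isotopic to $b$. ∎

Since midpoints exist, the distance is at most $2$. If it were at most $1$, some meridian of $H_1$ would be a midpoint. That meridian would cross $b$ by Lemma 2, contrary to the Proposition. This proves (3). ∎

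### Part (2)

A homeomorphism $h$ of $F$ has a unique orientation-preserving lift $\tilde h$ to $S$, and $\tilde h$ commutes with $\iota$. Define a homeomorphism $L(h)$ of $H$ by
$$L(h)[s,t]=[\tilde h(s),t].$$
It preserves $b$ and the orientation, so on $\Sigma$ it commutes with $\tau$ up to isotopy. It therefore extends over $H_2$ too. Isotopies lift, so we obtain a homomorphism $L:\mathrm{MCG}(F)\to\mathcal G$.

*$L$ is injective.* We have $\pi\circ L(h)=h\circ\pi$, and $\pi_1(\Sigma)\to\pi_1(F)$ is onto. So if $L(h)$ is trivial in $\mathcal G$, then $h$ induces the trivial outer automorphism of $\pi_1(F)$. Since $F$ is aspherical, $h$ is homotopic to the identity. By (F2), it is isotopic to the identity.

*$L$ is surjective.* Let $f\in\mathcal G$. It permutes the midpoints, so by the Proposition $f(b)$ misses all of them. By Lemma 4, we may represent $f$ by a homeomorphism of $H$ that preserves $b$.

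The map $\pi f|_F:F\to F$ is a homotopy equivalence that restricts to a homeomorphism of $\partial F$. By (F3), it is homotopic rel $\partial F$ to a homeomorphism $h$. Since $\pi$ is a deformation retraction of $H$ onto $F$,
$$\pi f\simeq\pi f\pi\simeq h\pi\quad\text{rel } b .$$
Restrict to $\Sigma$ and cut along $b$. The induced homeomorphism $f_S$ of $S$ satisfies $pf_S\simeq hp$ rel $\partial S$. Lifting this homotopy shows that $f_S$ is homotopic rel $\partial S$ to a lift of $h$. That lift preserves orientation because $f_S$ does, so it is $\tilde h$. After regluing, $f$ and $L(h)$ are homotopic on $\Sigma$, and hence isotopic by (F2).

*The group is infinite.* The cores $\gamma_i$ from Lemma 4 form a basis of $H_1(F;\mathbb Z)\cong\mathbb Z^g$. The $n$-th power of the Dehn twist about the two-sided curve $\gamma_2$ sends $[\gamma_1]$ to $[\gamma_1]\pm n[\gamma_2]$. So this twist has infinite order in $\mathrm{MCG}(F)$. ∎
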